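\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}{Definition}[section]

\title{\Large Tight Charge Fluctuations and Periodicity in One Dimension:\\
A Short Proof of the Aizenman--Goldstein--Lebowitz Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aizenman, Goldstein and Lebowitz proved that a stationary one-dimensional
system of quantized charges, with non-zero density and tight charge
fluctuations, has a cyclic factor. Their proof first constructs a stationary
antiderivative of the charge distribution, and that step carries nearly all
the work. We show that it can be omitted. Dividing the fluctuations by a large
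integer $k$ and exponentiating gives functions which are uniformly close to
$1$ in $L^2$. The point of least norm in their closed convex hull, raised to
the power $k$, is an eigenfunction of the translations with the required
period. The proof covers the line and the lattice together, and assumes
neither ergodicity nor finite moments.
\end{abstract}

\section{Introduction}

On a line, particles which keep close count of one another cannot lose track
of where they are. Aizenman, Goldstein and Lebowitz~\cite{AGL} made this
precise: if charge comes in multiples of a unit $e$, and the charge in an
interval stays within bounded fluctuations of $\rho\neq0$ times its length,
then the state contains a structure of period $e/|\rho|$. Their theorem
accounts for the symmetry breaking in one-dimensional jellium~\cite{AM} and in
certain quantum spin chains~\cite{AN}, and the same mechanism operates in
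jellium tubes~\cite{AJJ}. The purpose of this note is to give it a simpler
proof.

We begin by recalling the two lines of earlier work to which the argument is
related. Write $F_x$ for the charge in $(0,x]$ minus $\rho x$, and $T_x$ for
the shift.

\medskip
\noindent{\bf a) Antiderivatives:}
The proofs known to us all find a real function $\mathcal E$ of the
configuration, the ``electric field,'' which solves
\begin{equation}\label{eq:field}
\mathcal E\circ T_x-\mathcal E\ =\ F_x\;,
\end{equation}
and then reduce it modulo $e$. The passage from (\ref{eq:field}) to an
eigenfunction is familiar from the study of bounded ergodic
sums~\cite{FKS,Pet,Hal}. Recent instances, under hypotheses stronger than
tightness, are in \cite[Prop.~3.9]{Bj1} and \cite[Cor.~4.5]{Bj2}.

If the variances are bounded, (\ref{eq:field}) is easily solved in
$L^2$~\cite{Leo}. If the $F_x$ are only tight, its solvability is Schmidt's
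coboundary theorem~\cite{Sch}; see also \cite{MS,Bra,AW}. The derivation
in~\cite{AGL} adjoins a real coordinate to the configuration space $\Omega$,
obtains an invariant measure on $\Omega\times\R$ by compactness, and removes
the added coordinate by means of the ergodic theorem and a median. The most
economical variant we know replaces the invariant measure by invariant vectors
in $L^2(\Omega\times\R)$. It still needs the enlarged space, the measures
which these vectors induce on the fibers, and a covariant choice of a center
in each fiber.

\medskip
\noindent{\bf b) Characters:}
Moore and Schmidt~\cite{MS}, and Helson~\cite{Hel}, related (\ref{eq:field})
to the multiplicative equations $h\circ T_x=\exp(i\tau F_x)\,h$, with
$\tau\in\R$. In that theory it is a standard observation that tightness gives
non-zero solutions for small $\tau$, and that solutions can be multiplied. The
substantial part is the return from these solutions to a real function
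$\mathcal E$.

\medskip
Our point is that for symmetry breaking the return is unnecessary. Only the
value $\tau=2\pi/e$ matters, and it is an integer multiple of arbitrarily small
values. We take the use of characters from \cite{MS,Hel}, and we solve the
multiplicative equation by the least-norm argument of Alaoglu and
Birkhoff~\cite{AB}. Neither ingredient is new. What is offered here is the
resulting direct proof, which to our knowledge has not been recorded. It uses
no enlarged space, compactness argument, ergodic theorem or median, and no
result from the works just cited.

\section{Formulation and results}

\subsection{Cyclic factors}

Let $G$ be $\R$ or $\Z$, and let $\Omega$ be the space of locally finite
configurations of point charges on $G$. We denote by $Q_\omega(I)$ the total
charge of $\omega$ in $I$. The shifts act, jointly measurably, by
$Q_{T_x\omega}(I)=Q_\omega(I+x)$, and $\mu$ is a shift invariant probability
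measure on $\Omega$. The letter $e$ always stands for a positive unit of
charge.

\begin{df}[\cite{AGL}]
The measure $\mu$ has a \emph{cyclic factor} of period $\lambda\in(0,\infty)$
if some measurable $\phi:\Omega\to[0,2\pi)$ satisfies, for all $x\in G$,
\begin{equation}\label{eq:phi}
\phi(T_x\omega)\ =\ \phi(\omega)-2\pi x/\lambda \pmod{2\pi}
\qquad\mbox{for a.e. }\omega\;.
\end{equation}
For $G=\Z$ it is also required that $1/\lambda\notin\Z$.
\end{df}

Such a measure is not mixing, since $\exp(i\phi)$ has mean zero and its
autocorrelation has modulus one at every distance.

\subsection{Results}

Given $\rho\in\R$, put
\begin{equation}
F_\omega(a,b)\ =\ Q_\omega((a,b])-\rho\,(b-a)\;,\qquad a<b\ \mbox{ in } G\;.
\end{equation}
We say that the fluctuations about $\rho$ are \emph{tight} if
$\mu(|F(a,b)|\ge t)\le p(t)$ for all $a<b$, with $p(t)\to0$ as $t\to\infty$.
The following are Theorems 2.1 and 2.2 of~\cite{AGL}.

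\begin{thm}\label{thm:line}
Let $G=\R$. If all charges lie in $e\Z$ and the fluctuations about some
$\rho\ne0$ are tight, then $\mu$ has a cyclic factor of period $e/|\rho|$.

In particular, suppose that $\mu$ describes a point process, not almost surely
empty, whose particle numbers $N_I$ have variance at most $C<\infty$ for all
bounded intervals $I$. Then $\mu$ has a cyclic factor of period
$1/\E(N_{[0,1]})$.
\end{thm}

\begin{thm}\label{thm:lattice}
Let $G=\Z$. Suppose that the charge at each site lies in $\gamma+e\Z$, that
the fluctuations about $\rho$ are tight, and that $\rho-\gamma\notin e\Z$.
Then $\mu$ has a cyclic factor of period $e/\alpha$, where $\alpha\in(0,e)$ is
the residue of $\rho-\gamma$ modulo $e$.
\end{thm}

\subsection{Remarks}

\noindent 1) Ergodicity is not assumed, and under the tightness hypothesis the
charge in an interval need not be integrable.

\smallskip
\noindent 2) In (\ref{eq:phi}) the exceptional set may be allowed to depend on
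$x$, or be required not to. We obtain the stronger version as well; see the end
of Section~\ref{sec:main}.

\smallskip
\noindent 3) We construct the phase $\phi$ and not the field $\mathcal E$. Thus
we do not reprove the coboundary theorem (Theorems 3.1 and 3.2
of~\cite{AGL}), which serves there as the tool for the two theorems above.

\section{Derivation}

The argument uses three properties of the fluctuations. Additivity produces,
for every integer $k$, a covariant function $h_k$. Tightness keeps $h_k$ from
vanishing when $k$ is large. The quantization of charge makes its $k$-th power
an eigenfunction. We state this in a form which covers both theorems.

\begin{prop}\label{prop}
Let $G=\R$ or $\Z$ act on a probability space $(\Omega,\mu)$ by measure
preserving maps $T_x$. Let $e>0$, $\alpha\in\R$, and let $F_x$ \emph{(}$x\in
G$, $x\ge0$\emph{)} be real random variables such that, for all $x,y\ge0$,
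\begin{enumerate}
\item[i.] $F_{x+y}=F_x+F_y\circ T_x$ a.e.;
\item[ii.] $\mu(|F_x|\ge t)\le p(t)$, where $p(t)\to0$ as $t\to\infty$;
\item[iii.] $F_x+\alpha x\in e\Z$ a.e.
\end{enumerate}
Then there is a measurable complex function $\psi$, non-zero a.e., such that
for each $x\in G$
\begin{equation}\label{eq:psi}
\psi\circ T_x\ =\ \exp(-2\pi i\alpha x/e)\,\psi\qquad\mbox{a.e.}
\end{equation}
\end{prop}

The one fact we quote is the elementary consequence of the parallelogram law
that \emph{a non-empty closed convex subset of a Hilbert space has exactly one
element of least norm} \cite[Thm.~4.10]{Rud}.

\subsection{Existence of the eigenfunction}

\begin{proof}[Proof of Proposition~\ref{prop}]
Fix an integer $k\ge1$ and set
\[
u_x\ =\ \exp\Big(-\frac{2\pi i}{ke}\,F_x\Big)\;.
\]
Let $K$ be the closed convex hull of $\{u_y: y\ge0\}$ in $L^2(\mu)$, and let
$h_k$ be its element of least norm.

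For $x\ge0$ the map $U_xg=u_x\cdot(g\circ T_x)$ is a linear isometry of
$L^2(\mu)$. By \emph{i.}\ it sends $u_y$ to $u_{x+y}$, so it maps $K$ into
$K$. Hence $U_xh_k$ is also an element of $K$ of least norm, and equals $h_k$.
That is,
\begin{equation}\label{eq:cov}
h_k\circ T_x\ =\ \exp\Big(\frac{2\pi i}{ke}\,F_x\Big)\,h_k\qquad\mbox{a.e.}
\end{equation}

A closed ball which contains all the $u_y$ contains $h_k$. Moreover
$|u_y-1|\le 2\pi/(e\sqrt k)$ where $|F_y|<\sqrt k$, and $|u_y-1|\le2$
everywhere. Thus, by \emph{ii.},
\begin{equation}\label{eq:small}
\mu(h_k=0)\ \le\ \|h_k-1\|_2^2\ \le\ \sup_{y\ge0}\|u_y-1\|_2^2
\ \le\ \frac{4\pi^2}{e^2k}+4\,p(\sqrt k)\;.
\end{equation}
The right side tends to $0$ as $k\to\infty$. So for a.e.\ $\omega$ the
sequence
\[
h_1(\omega),\quad h_2(\omega)^2,\quad h_3(\omega)^3,\quad\ldots
\]
has a non-zero term. Let $\psi(\omega)$ be the first one.

Raising (\ref{eq:cov}) to the power $k$ and using \emph{iii.}, we see that the
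shift $T_x$ multiplies every term of this sequence by the same number,
$\exp(-2\pi i\alpha x/e)$. It therefore multiplies the first non-zero term by
that number. This is (\ref{eq:psi}) for $x\ge0$, and composing with $T_{-x}$
gives it for $-x$.
\end{proof}

\noindent{\bf Remark:}
The division by $k$ is essential. For $k=1$ the functions $u_x$ are the
constants $\exp(2\pi i\alpha x/e)$. In the setting of either theorem these
average to zero, so $h_1=0$. Taking $k$ large keeps the phases from wrapping
around the circle before they are averaged.

\subsection{Proof of the main results}\label{sec:main}

In both theorems take $F_x(\omega)=F_\omega(0,x)$, with $F_0=0$. Then
\emph{i.}\ is the additivity of charge, and \emph{ii.}\ is the tightness
hypothesis.

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Condition \emph{iii.}\ holds with $\alpha=\rho$, since
$F_x+\rho x=Q((0,x])$. Take $\phi=\arg\psi$ if $\rho>0$, and
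$\phi=\arg\overline\psi$ if $\rho<0$.

For a point process let $e=1$ and $\rho=\E(N_{[0,1]})>0$. Stationarity gives
$\E(N_I)=\rho|I|$, and Chebyshev's inequality gives tightness with
$p(t)=C/t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
For integer $x\ge0$ we have
\[
F_x+\alpha x\ =\ \big[Q((0,x])-\gamma x\big]-(\rho-\gamma-\alpha)\,x\;,
\]
and both terms lie in $e\Z$. Take $\phi=\arg\psi$. The period
$\lambda=e/\alpha$ is admissible because $0<1/\lambda<1$.
\end{proof}

Finally, we give the routine modification which makes the exceptional set
independent of $x$. On $\Z$ one discards countably many null sets. On $\R$ put
\[
f(s,\omega)\ =\ \exp\big(i\phi(T_s\omega)+2\pi is/\lambda\big)\;.
\]
Let $\Omega_0$ be the set of $\omega$ for which $f(\cdot,\omega)$ is
Lebesgue-a.e.\ equal to a constant. That constant is $\int_0^1f(s,\omega)\,ds$,
and we write it as $\exp(i\tilde\phi(\omega))$. By (\ref{eq:phi}) and Fubini's
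theorem, $\Omega_0$ is measurable and of full measure, and $\tilde\phi=\phi$
a.e. The identity $f(s,T_x\omega)=\exp(-2\pi ix/\lambda)f(s+x,\omega)$ shows
that $\Omega_0$ is invariant, and that $\tilde\phi$ satisfies (\ref{eq:phi})
for every $x\in\R$ and every $\omega\in\Omega_0$.

\section{Extensions}

The observations in this section are not needed for the proofs above.

\subsection{A formula for the phase}

On the line, the functions $h_k$ are the spatial averages
\begin{equation}\label{eq:formula}
h_k\ =\ \lim_{L\to\infty}\ \frac1L\int_0^L
\exp\Big(-\frac{2\pi i}{ke}\big[Q((0,x])-\rho x\big]\Big)\,dx
\qquad\mbox{in }L^2(\mu)\;,
\end{equation}
and on the lattice the same holds with sums. Indeed,
$M_L=L^{-1}\int_0^LU_x\,dx$ is a contraction which fixes $h_k$, and
$|M_Lu_y-M_L1|\le2y/L$. Hence
$\limsup_L\|M_L1-h_k\|_2\le\|g-h_k\|_2$ for every finite convex combination
$g$ of the $u_y$, and the right side can be made arbitrarily small.

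If $\mu$ is ergodic, one value of $k$ suffices, since $|h_k|$ is constant by
(\ref{eq:cov}). For an ergodic point process with variances bounded by $C$ we
have $\|h_k-1\|_2\le2\pi\sqrt C/k$. Thus $\phi=k\arg h_k$ (mod $2\pi$) is a
cyclic function for every integer $k>2\pi\sqrt C$.

\subsection{Systems without an electric field}

Tightness was used only to ensure that almost every configuration has
$h_k\ne0$ for some $k$. This can happen when (\ref{eq:field}) has no solution.

For example, place unit charges at the points of $\Z-s$, with $s$ uniform in
$[0,1)$, and take $e=\rho=1$. Then $F_x=s-\{x+s\}$, where $\{\cdot\}$ is the
fractional part, and (\ref{eq:formula}) gives $h_2=(2i/\pi)\exp(-i\pi s)$. Now
superimpose two independent Poisson gases of equal density, with charges $+2$
and $-2$. The fluctuations grow like $\sqrt x$, so they are not tight and no
field $\mathcal E$ exists. But $F_x$ has changed by an even integer, so $h_2$
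is unchanged, and $h_2^2$ still exhibits the period $1$. The construction
therefore does not contain a solution of (\ref{eq:field}) in disguise.

\end{document}
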